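# A SHORT PROOF OF THE REPRESENTATION THEOREM FOR THE BOSE-LIKE OSCILLATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenblum showed that a nontrivial irreducible Bose-like oscillator is unitarily equivalent to a model on $L^2(\mathbb R,|x|^{2\mu}dx)$. In that model the eigenstates are the generalized Hermite functions, and a quarter period of the motion is, up to a phase, the generalized Fourier transform. This paper gives a short, self-contained proof of the whole statement for all $\mu>-\frac12$. One moment recursion, used twice, produces both the weight and the Fourier kernel.

MSC: 33C45, 81Q05, 44A15.

## 1. Introduction

The generalized Hermite polynomials of Szegő [17, p. 380] are the orthogonal polynomials for the weight $|x|^{2\mu}e^{-x^2}$, $\mu>-\frac12$. Rosenblum [15, Theorem 5.12] used them to extend von Neumann's uniqueness theorem to operators $P,Q$ that obey the equations of motion of the harmonic oscillator, but not necessarily the canonical commutation relation.

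His proof develops two theories and then matches their bases. The concrete theory passes through a generating function, a Rodrigues formula, a tabulated Hankel transform and a chain of Gaussian integrals. The abstract theory passes through commutators of powers, exponentiated rotation identities and the spectral mapping theorem.

Other treatments shorten parts of this. Regniers and Van der Jeugt [14] start from a lowest weight vector and recognize the Jacobi matrix of $Q$, quoting the recurrence and orthogonality relations of the polynomials. Cherednik and Markov [2] develop the transform from an integration by parts and a Gaussian "master formula". Aoyama [1] obtains its kernel from the Hille–Hardy formula.

The proof given here needs no separate theory of the model. If $\phi_0$ is the ground state, then $Q+iP$ acts on the vectors $p(Q)\phi_0$ as Dunkl's derivative acts on the polynomials $p$. This forces the moments of $Q$, and hence the unitary equivalence. The same moment recursion gives the value at the origin of the quarter-period evolution, and Taylor's formula then gives its kernel.

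Orthogonality of the polynomials, symmetry of the momentum and the Plancherel theorem thus become consequences instead of inputs. No Bessel or Laguerre identity is used, and the only integral evaluated is Euler's integral for $\Gamma$. Beyond elementary analysis we use the spectral theorem, the injectivity of the ordinary Fourier transform on $L^1(\mathbb R)$, and **Nelson's theorem** [12]: *a symmetric operator with a dense set of analytic vectors is essentially selfadjoint.*

Section 2 fixes notation and proves the moment lemma. Section 3 shows how to recognize the generalized Fourier transform. Section 4 finds the ground state and proves the main result, Theorem 4.6. This is Theorem 5.12 of [15], with one necessary and tacit exclusion made explicit: the zero oscillator on a space of dimension at most one.

## 2. Generalized Hermite polynomials and moments

In Sections 2 and 3 we fix $\mu>-\frac12$ and write $dm(x)=|x|^{2\mu}dx$. Integrals are over $\mathbb R$, and $\mathbb N=\{0,1,2,\dots\}$.

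**2.1 Definition.** i) For $n\in\mathbb N$ put $[n]=n$ if $n$ is even and $[n]=n+2\mu$ if $n$ is odd. Put $\gamma(0)=1$ and $\gamma(n)=[1][2]\cdots[n]>0$.

ii) The **generalized Hermite polynomials** and the **generalized exponential**, in the series forms of [15, (2.2.8), (2.2.4)], are
$$H_n^\mu(x)=n!\sum_{0\le k\le n/2}\frac{(-1)^k(2x)^{n-2k}}{k!\,\gamma(n-2k)},\qquad \mathbf e_\mu(z)=\sum_{n=0}^\infty\frac{z^n}{\gamma(n)}.$$

iii) **Dunkl's derivative** [5] acts on entire functions by
$$Df(x)=f'(x)+\frac\mu x\bigl(f(x)-f(-x)\bigr).$$

The following facts are elementary and well known.

**2.2 Properties of $D$, $\mathbf e_\mu$ and $H_n^\mu$.** *Let $f$ be entire, let $p$ be a polynomial, and put $\kappa=\min(1,1+2\mu)$. Then*
$$Dx^n=[n]x^{n-1},\qquad f(x)=\sum_{n=0}^\infty (D^nf)(0)\frac{x^n}{\gamma(n)},\tag{2.2.1}$$
$$D\bigl(pe^{-x^2/2}\bigr)=(Dp-xp)\,e^{-x^2/2},\tag{2.2.2}$$
$$\sum_{n=0}^\infty\frac{|z|^n}{\gamma(n)}\le e^{|z|/\kappa},\tag{2.2.3}$$
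$$(2x-D)^n1=\frac{\gamma(n)}{n!}H_n^\mu .\tag{2.2.4}$$

*Proof.* The formula for $Dx^n$ and (2.2.2) are immediate from the definition. Since $D$ acts termwise on power series, the rest of (2.2.1) follows. The inequality $[n]\ge\kappa n$ gives (2.2.3).

For (2.2.4) put $u_j=(2x)^j/\gamma(j)$ and $u_{-1}=0$, so that $2xu_j=[j+1]u_{j+1}$ and $Du_j=2u_{j-1}$. For $0\le 2k\le n+1$, the coefficient of $u_{n+1-2k}$ in $(2x-D)H_n^\mu/n!$ is
$$\frac{(-1)^k}{k!}\bigl([n+1-2k]+2k\bigr)=\frac{(-1)^k}{k!}[n+1].$$
Thus $(2x-D)H_n^\mu/n!=[n+1]H_{n+1}^\mu/(n+1)!$, and (2.2.4) follows by induction. ∎

For $\mu=0$ the next lemma is the polynomial form of Stein's characterization of the normal law [16]. For general $\mu$ its hypothesis is a version of the known Pearson equation for the generalized Hermite functional; see [4].

**2.3 Moment Lemma.** *Let $s>0$. Let $\ell$ be a linear functional on polynomials such that $\ell(1)=1$ and $\ell(Dp)=2s\,\ell(xp)$ for all $p$. Then*
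$$\ell(p)=\frac{s^{\mu+1/2}}{\Gamma(\mu+\frac12)}\int p(x)e^{-sx^2}\,dm(x).$$

*Proof.* Taking $p=x^n$ shows that $\ell$ vanishes on odd powers and that
$$\ell(x^{2k+2})=s^{-1}(k+\mu+\tfrac12)\,\ell(x^{2k}).$$
The right side of the asserted formula has the same moments, because $\int x^{2k}e^{-sx^2}dm=s^{-k-\mu-1/2}\,\Gamma(k+\mu+\frac12)$. ∎

## 3. The generalized Fourier transform

**3.1 Definition.** i) Put $L^2_\mu=L^2(\mathbb R,m)$ and $g(x)=\Gamma(\mu+\frac12)^{-1/2}e^{-x^2/2}$. Let $\mathcal G$ be the space of products $pg$ with $p$ a polynomial. The **generalized Hermite functions** are
$$\phi_n^\mu=\frac{\gamma(n)^{1/2}}{2^{n/2}\,n!}\,H_n^\mu\,g .$$

ii) $P_\mu$, $Q_\mu$ and $H_\mu$ denote the closures of the operators $-iD$, $x$ and $\frac12(x^2-D^2)$ on $\mathcal G$. That these closures exist and are selfadjoint will be part of Theorem 4.6. Put $J_\mu f(x)=f(-x)$.

iii) Let $\mathcal E=\{f:e^{x^2/4}f\in L^2_\mu\}$. The **generalized Fourier transform** of $f\in\mathcal E$ is
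$$\mathcal F_\mu f(x)=c_\mu\int\mathbf e_\mu(-ixt)f(t)\,dm(t),\qquad c_\mu=\frac1{2^{\mu+1/2}\,\Gamma(\mu+\frac12)}.$$

This is the one-dimensional Dunkl transform [6]. The space $\mathcal E$ contains $\mathcal G$, and also the functions $x^ne^{-x^2}$ on which [15] defines the transform. By (2.2.3) and the Cauchy–Schwarz inequality the integral converges, and
$$|\mathcal F_\mu f(x)|\le C(x)\,\|e^{t^2/4}f\|\tag{3.1.1}$$
with $C(x)<\infty$ independent of $f$.

**3.2 Lemma.** *For each $s>0$ the polynomial multiples of $e^{-sx^2}$ are dense in $L^2_\mu$.*

*Proof.* The classical argument applies. Suppose $f$ is orthogonal to them, and put $w=fe^{-sx^2}|x|^{2\mu}$. By Cauchy–Schwarz, $e^{r|x|}w\in L^1(\mathbb R)$ for every $r$. The ordinary Fourier transform of $w$ is therefore entire, and all its derivatives vanish at $0$. Hence $w=0$. ∎

The relations (3.3.1) below are usually deduced from the integral. Cherednik and Markov [2] do so, and go on to treat such relations as the algebraic definition of a Hankel transform. We deduce the integral from the relations. The device of evaluating an intertwining relation at a point is familiar from the proof of Fourier inversion in [7, §7.1].

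**3.3 Theorem.** *Let $W$ be a bounded operator on $L^2_\mu$ such that $W\mathcal G\subseteq\mathcal G$, $Wg=g$, and*
$$W(Df)=ix\,Wf,\qquad D(Wf)=-i\,W(xf)\qquad(f\in\mathcal G).\tag{3.3.1}$$
*Then $Wf=\mathcal F_\mu f$ for every $f\in\mathcal E$.*

*Proof.* Members of $\mathcal G$ are entire, so we may put $\ell(p)=W(pg)(0)/g(0)$. Then $\ell(1)=1$. The first relation in (3.3.1), evaluated at $x=0$, gives $\ell(Dp-xp)=0$ by (2.2.2). Lemma 2.3 with $s=\frac12$ now says that
$$(Wf)(0)=c_\mu\int f\,dm\qquad(f\in\mathcal G).$$
By (2.2.1) and the second relation in (3.3.1),
$$Wf(x)=\sum_{n=0}^\infty\frac{(-ix)^n}{\gamma(n)}\,W(t^nf)(0)=c_\mu\sum_{n=0}^\infty\int\frac{(-ixt)^n}{\gamma(n)}f(t)\,dm(t)=\mathcal F_\mu f(x)$$
for $f\in\mathcal G$. The last step is dominated convergence, using (2.2.3).

If $f\in\mathcal E$, Lemma 3.2 with $s=\frac14$ provides $f_k\in\mathcal G$ with $e^{x^2/4}(f_k-f)\to0$ in $L^2_\mu$. Then $Wf_k\to Wf$ in norm, while $Wf_k=\mathcal F_\mu f_k\to\mathcal F_\mu f$ pointwise by (3.1.1). The two limits agree almost everywhere. ∎

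## 4. The Bose-like oscillator

Let $\mathfrak H$ be a complex Hilbert space, with inner product linear in the first variable. A vector $\psi$ is *analytic* for $T$ if it lies in the domain of every $T^n$ and $\sum r^n\|T^n\psi\|/n!<\infty$ for some $r>0$. The hypotheses below are those of [15, Definition 5.1].

**4.1 Definition.** i) Let $P,Q,H$ be selfadjoint operators in $\mathfrak H$. Let $E$ be the spectral measure of $H$, and put $\mathfrak S=\bigcup_nE((-n,n))\mathfrak H$. We call $(\mathfrak H,P,Q,H)$ a **Bose-like oscillator** if $\mathfrak S$ is an invariant space of analytic vectors for $P$, $Q$ and $H$, and on $\mathfrak S$
$$H=\tfrac12(P^2+Q^2),\qquad i[P,H]=Q,\qquad i[Q,H]=-P.\tag{4.1.1}$$

ii) The oscillator is **irreducible** if the scalars are the only bounded operators that commute with $e^{itP}$ and $e^{itQ}$ for all real $t$.

iii) On $\mathfrak S$ put $a=Q+iP$ and $b=Q-iP$, so that $\langle a\psi,\chi\rangle=\langle\psi,b\chi\rangle$. The annihilation and creation operators of [15] are $A=a/\sqrt2$ and $A^\star=b/\sqrt2$.

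Wigner [18] found that (4.1.1) has a one-parameter family of solutions, and Yang [19] realized the momentum by means of a reflection. Jordan, Mukunda and Pepper [9] classified the irreducible solutions by raising and lowering operators. The wave-mechanical picture is developed in [11] and [13], and the ground state moments are computed from matrix elements in [8]. Generating the space from a vacuum, as we do below, is also the classical method for the canonical relation; see [3] and [10].

**4.2 Ladder form of the equations of motion.** *On $\mathfrak S$,*
$$ab+ba=4H,\qquad Ha=a(H-1),\qquad Hb=b(H+1),\tag{4.2.1}$$
$$aQ^2=Q^2a+2Q.\tag{4.2.2}$$

*Proof.* (4.2.1) is a restatement of (4.1.1). Also $[a,Q^2]=i[P,Q^2]=2i[P,H]=2Q$. ∎

**4.3 Remark.** i) The operators $P=Q=H=0$ on $\mathbb C$ form an irreducible oscillator that is equivalent to none on $L^2_\mu$. We therefore assume $\dim\mathfrak H>1$. The last step in the proof of [15, Theorem 5.7] uses this assumption tacitly.

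ii) Every $\mu>-\frac12$ occurs in Theorem 4.6, although its proof does not need this fact. On the standard basis of $\ell^2(\mathbb N)$ put
$$ae_n=\sqrt{2[n]}\,e_{n-1},\qquad be_n=\sqrt{2[n+1]}\,e_{n+1},\qquad He_n=(n+\mu+\tfrac12)e_n.$$
Then (4.2.1) holds. For $T=(a+b)/2$ or $(a-b)/2i$ we have $\|T^ke_n\|\le C^k\sqrt{(n+k)!}$, so the closures $Q,P$ are selfadjoint by Nelson's theorem. If a bounded $B$ commutes with their groups, then $(Q+iP)Be_0=0$. Hence $Be_0=ce_0$ and $Bb^ne_0=cb^ne_0$ for all $n$, so $B=cI$.

From now on the oscillator is irreducible and $\dim\mathfrak H>1$.

**4.4 Lemma.** *A nonzero subspace $\mathfrak D\subseteq\mathfrak S$ that is invariant under $P$ and $Q$ is dense in $\mathfrak H$.*

*Proof.* Let $T$ be $P$ or $Q$, let $\psi\in\mathfrak D$, and let $\chi\perp\mathfrak D$. The $n$-th derivative of $t\mapsto\langle e^{itT}\psi,\chi\rangle$ is bounded by $\|T^n\psi\|\,\|\chi\|$, so this function is real analytic. All its derivatives vanish at $0$, so it vanishes identically. The projection onto $\overline{\mathfrak D}$ therefore commutes with both unitary groups, and must be $I$. ∎

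**4.5 Ground State Lemma.** *The spectrum of $H$ has a minimum $\lambda>0$, which is a simple eigenvalue. A corresponding unit eigenvector $\phi_0$ satisfies $a\phi_0=0$.*

*Proof.* By (4.2.1),
$$\|a\psi\|^2+\|b\psi\|^2=4\langle H\psi,\psi\rangle\qquad(\psi\in\mathfrak S).\tag{4.5.1}$$
Hence $\lambda=\min\sigma(H)$ exists and is nonnegative. Also $a$ has a finite norm $M$ on the nonzero space $K=E([\lambda,\lambda+\frac12])\mathfrak H$. Since $H-\lambda+1\ge1$, every unit vector $\psi\in K$ satisfies
$$\|a\psi\|\le\|(H-\lambda+1)a\psi\|=\|a(H-\lambda)\psi\|\le M/2 .$$
Thus $M=0$, that is, $aK=0$.

Let $L\ne0$ be a closed $H$-invariant subspace of $K$. The span of the spaces $b^nL$, $n\in\mathbb N$, is invariant under $b$ and $H$. It is invariant under $a$ by induction on $n$, since $aL=0$ and $ab^{n+1}=4Hb^n-b\,ab^n$. By Lemma 4.4 it is dense. But it is orthogonal to $K\ominus L$, because $aK=0$. Hence $L=K$.

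By the spectral theorem, $K$ is therefore one-dimensional, say $K=\mathbb C\phi_0$. It contains $E([\lambda,\lambda+\varepsilon])\mathfrak H\neq0$ for all small $\varepsilon>0$, so $H\phi_0=\lambda\phi_0$. If $\lambda=0$, then (4.5.1) gives $P\phi_0=Q\phi_0=0$. Lemma 4.4 then gives $\mathfrak H=\mathbb C\phi_0$, which we have excluded. ∎

**4.6 Representation Theorem.** *Let $(\mathfrak H,P,Q,H)$ be an irreducible Bose-like oscillator with $\dim\mathfrak H>1$. With $\lambda$ and $\phi_0$ as in 4.5, put $\mu=\lambda-\frac12>-\frac12$ and*
$$\phi_n=\gamma(n)^{-1/2}A^{\star n}\phi_0,\qquad J=e^{-\pi i(H-\lambda)},\qquad\mathcal F=e^{-\frac12\pi i(H-\lambda)} .$$
*Then $\{\phi_n\}$ is an orthonormal basis of $\mathfrak H$ with $H\phi_n=(n+\mu+\frac12)\phi_n$, and there is a unitary $U:\mathfrak H\to L^2_\mu$ with $U\phi_n=\phi_n^\mu$ for all $n$. It carries $P,Q,H,J$ onto $P_\mu,Q_\mu,H_\mu,J_\mu$, domains included, and it carries $\mathcal F$ onto the continuous extension of $\mathcal F_\mu$.*

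*Proof.* **i) The basic identity.** For every polynomial $p$,
$$a\,p(Q)\phi_0=(Dp)(Q)\phi_0 .\tag{4.6.1}$$
Indeed $a\phi_0=0$ and $aQ\phi_0=\frac12ab\phi_0=2H\phi_0=[1]\phi_0$. These are the cases $p=1$ and $p=x$. Since $[n+2]=[n]+2$, the relation (4.2.2) takes us from $x^n$ to $x^{n+2}$.

The space $\mathfrak D$ of all vectors $p(Q)\phi_0$ is thus invariant under $Q$ and under $iP=a-Q$. By Lemma 4.4 it is dense.

**ii) The unitary.** Put $\ell(p)=\langle p(Q)\phi_0,\phi_0\rangle$. Since $2Q=a+b$ and $b\mathfrak S\perp\phi_0$, (4.6.1) gives $2\ell(xp)=\ell(Dp)$. Lemma 2.3 with $s=1$ yields
$$\|p(Q)\phi_0\|^2=\ell(\bar pp)=\int|pg|^2\,dm .$$
So $U:p(Q)\phi_0\mapsto pg$ is a well-defined isometry of $\mathfrak D$ onto $\mathcal G$. By i) and Lemma 3.2 it extends to a unitary map of $\mathfrak H$ onto $L^2_\mu$.

**iii) $P$, $Q$ and $H$.** On $\mathfrak D$, the map $U$ turns $Q$ into multiplication by $x$. It turns $iP=a-Q$ into the map $pg\mapsto(Dp-xp)g$, which is $D$ by (2.2.2). Hence it turns $H$ into $\frac12(x^2-D^2)$.

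The space $\mathfrak D$ is dense, invariant, and consists of analytic vectors. By Nelson's theorem, each of $P,Q,H$ is the closure of its restriction to $\mathfrak D$. Thus $U$ carries them onto $P_\mu,Q_\mu,H_\mu$.

**iv) The basis and $J$.** Since $b=2Q-a$, (4.6.1) gives $b^n\phi_0=p_n(Q)\phi_0$, where $p_n=(2x-D)^n1$. The leading term of $p_n$ is $(2x)^n$. So these vectors span $\mathfrak D$, and
$$\|b^n\phi_0\|^2=\langle(D^np_n)(Q)\phi_0,\phi_0\rangle=2^n\gamma(n).$$
By (4.2.1) they are eigenvectors of $H$ with the distinct eigenvalues $n+\lambda$. Therefore the vectors $\phi_n=(2^n\gamma(n))^{-1/2}b^n\phi_0$ form an orthonormal basis, and (2.2.4) says that $U\phi_n=\phi_n^\mu$. Since $J\phi_n=(-1)^n\phi_n$ and $\phi^\mu_n$ has the parity of $n$, we get $UJU^{-1}=J_\mu$.

**v) The Fourier transform.** We have $\mathcal F\phi_n=(-i)^n\phi_n$. The operator $a$ lowers eigenvalues of $H$ by one and $b$ raises them by one, so $\mathcal Fa=ia\mathcal F$ and $\mathcal Fb=-ib\mathcal F$ on $\mathfrak D$. Subtracting and adding gives
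$$\mathcal FP=Q\mathcal F,\qquad P\mathcal F=-\mathcal FQ\qquad\text{on }\mathfrak D .$$
By iii), these are the relations (3.3.1) for $W=U\mathcal FU^{-1}$. Also $W\mathcal G=\mathcal G$ and $Wg=g$. Theorem 3.3 shows that the unitary $W$ agrees with $\mathcal F_\mu$ on the dense space $\mathcal E$. ∎

The closures in 3.1 are the selfadjoint realizations chosen in [15, 3.7]. Indeed $Q_\mu$ is a selfadjoint restriction of the maximal multiplication operator, and so equals it. Taking closures in v) then gives $P_\mu=\mathcal F_\mu^*Q_\mu\mathcal F_\mu$.
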